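\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}[1]{\Gamma\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tu}{\tilde u}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\mathsf{e}}

\begin{document}
\begin{center}
{\bf\Large Maxima on mirrors and attainment of the conformal dimension of generalized Sierpinski carpets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A metric attaining the Ahlfors regular conformal dimension $Q$ of a carpet produces a $Q$-harmonic function whose energy measure is Ahlfors regular. We study the maxima of this function on a mirror, for generalized Sierpinski carpets of any ambient dimension that have a configuration we call a gate. If $Q<2$, we show that the conformal dimension is not attained. If $Q>2$, we show that attainment forces the set of near-maxima to have dimension at least $2-2/Q$. The second result applies to the standard Menger sponge, but it does not decide whether the sponge attains its conformal dimension.
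\end{abstract}

\section{Introduction}

We begin with the function $h(x)=x_1$ on the unit square. It is harmonic, its energy measure $|\nabla h|^2dx$ is the area, and it is constant on the vertical mirrors of the square tiling. Those mirrors have codimension one, as level sets of such a function should. On a fractal a mirror can be too large to be a level set. This paper asks how far reflection symmetry nevertheless forces it to be one.

Let $K$ be a generalized Sierpinski carpet and let $Q=\dim_{AR}K$ be its Ahlfors regular conformal dimension. Call a metric \emph{optimal} if it is quasisymmetric to the Euclidean metric and Ahlfors $Q$-regular. The conformal dimension is \emph{attained} if an optimal metric exists. Kigami \cite{Ki} constructed Sobolev spaces on fractals as limits of discrete $p$-energies, and proposed them as an alternative to the theory of upper gradients. At $p=Q$, attainment means that the two theories agree after a quasisymmetric change of metric; see Theorem~\ref{known}.

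Bonk and Kleiner \cite[Problem 6.2]{BK} asked whether the standard planar carpet attains its conformal dimension. Kleiner \cite[Question 8.3]{Kl} raised the corresponding question for the carpet and the Menger sponge. Anttila and Eriksson-Bique \cite{AE} proved non-attainment for Cartesian powers of the carpet. Chen, Jiao and Qiu \cite{CJQ} and, independently, Wang, Wen and Zhou \cite{WWZ} then settled the carpet itself. Both of these proofs use planar duality.

We replace planarity by a \emph{gate} (Definition~\ref{gate}). Roughly, $K$ has a gate if a piece of it can be cut off by mirrors that meet each other only inside the holes. Every Menger sponge has one.

\begin{Th}\label{A}
Let $K\subset\mathbb R^n$ be a generalized Sierpinski carpet with a gate. If $Q<2$, then $K$ does not attain its conformal dimension.
\end{Th}

Any optimal metric leads to an optimal metric $d$ and a $Q$-harmonic function $h$ whose energy measure is $Q$-regular for $d$ (Proposition~\ref{canon}). The maximum of $h$ over the piece cut off by the gate is taken on a mirror $F$. The next theorem shows that for $Q>2$ this maximum must be highly degenerate.

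\begin{Th}\label{B}
Let $K$ have a gate and let $Q>2$. Let $(d,h)$ be any pair as in Proposition~\ref{canon}, and let $F$ be the mirror of Section~\ref{max}. Let $C,D\ge0$. Suppose that, for all $y\in F$ and $0<\e<R$, the set
\[
\{y'\in F\cap B_d(y,R)\mid h(y')>\max\nolimits_Fh-\e\}
\]
can be covered by $C(R/\e)^D$ balls of radius $\e$. Then $D\ge 2-2/Q$.
\end{Th}

For the standard Menger sponge this gives $D>1.11$. In particular, the maxima cannot be finitely many points away from which $h$ decreases linearly.

Our aim was Kleiner's question for the standard sponge, and we fall short of it. Theorem~\ref{B} is only a necessary condition for attainment. Since $D=Q-1$ is always allowed, the range $2-2/Q\le D\le Q-1$ remains, and we do not exclude it.

Several ingredients come from earlier work. Comparing a solution with its mirror image is the central idea of \cite{CJQ} and \cite{WWZ}. The logarithmic estimate of Section~\ref{low} is Moser's, and a planar version appears in \cite{WWZ}. The blow-up of Section~\ref{blow} follows \cite{Ch}, \cite{KM} and \cite[Proposition 1.2]{WWZ}. The averaging in Section~\ref{energy} is modeled on the invariant conformal structures of Sullivan and Tukia \cite{Tu}. The new points are the use of a maximum to locate a point where the comparison works without planarity, and the weighted estimate of Section~\ref{high}.

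Section~\ref{frame} fixes the setting, and Sections~\ref{energy}--\ref{max} build two functions that almost touch. Theorems~\ref{A} and \ref{B} are proved in Sections~\ref{low} and \ref{high}. Examples and open problems follow. The appendix states the facts (A1)--(A4) that we use from analysis on metric spaces.

\section{Framework}\label{frame}

Fix $n\ge2$, $L\ge3$ and $S\subsetneq\{0,\dots,L-1\}^n$. Put $\vp_s(x)=(x+s)/L$, and let $K$ be the non-empty compact set with $K=\bigcup_{s\in S}\vp_s(K)$. Let $\mathcal G$ be the symmetry group of $[0,1]^n$.

\begin{Def}
$K$ is a \emph{generalized Sierpinski carpet} if the set $\bigcup_s\vp_s([0,1]^n)$ is connected and $\mathcal G$-invariant, it contains $[0,1]\times\{0\}^{n-1}$, and any $s,t\in S$ with $|s-t|_\infty=1$ are joined in $S$ by $|s-t|_1$ unit coordinate steps.
\end{Def}

For $w\in S^m$ we write $\vp_w=\vp_{w_1}\circ\dots\circ\vp_{w_m}$ and call $K_w=\vp_w(K)$ a cell of level $m$. Each cell contains all the edges of its cube. We have $Q>1$, because $K$ contains the product of an interval and a self-similar Cantor set \cite{MT}. Put $K^\circ=K\cap(0,1)^n$. Coordinate hyperplanes meet $K$ in porous sets, so they are null for every doubling measure on $K$.

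\begin{Def}\label{gate}
$K$ \emph{has a gate} if there are $m\ge1$ and $a\in(0,1)\cap L^{-m}\mathbb Z$ such that\\
(G1) no $x\in K$ satisfies $x_1=x_2=a$;\\
(G2) the reflection in $\{x_1=a\}$ maps every cell of level $m$ contained in $\{a\le x_1\le a+L^{-m}\}$ onto a cell.
\end{Def}

The next theorem is due to Murugan and Shimizu \cite{MS} for the planar carpet. The general case is in Murugan \cite[Theorems 4.8 and 4.9, Remark 4.10]{Mu}. Here $\F$ is the continuous part of the Sobolev space of exponent $Q$, and $g_f$ is the minimal weak upper gradient of $f$.

\begin{Th}\label{known}
There are a linear space $\F\subset C(K)$ and finite measures $\Gamma_0\langle f\rangle$, $f\in\F$, with the following properties.\\
{\rm(F1)} A function $f\in C(K)$ lies in $\F$ if and only if $f\circ\vp_s\in\F$ for all $s\in S$. In that case $f\circ g\in\F$ for $g\in\mathcal G$, and
\[
\Gamma_0\langle f\rangle=\sum_{s\in S}(\vp_s)_*\Gamma_0\langle f\circ\vp_s\rangle=g_*\Gamma_0\langle f\circ g\rangle .
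\]
{\rm(F2)} If $d$ is optimal and $\mu$ is $Q$-regular for $d$, then $(K,d,\mu)$ supports a $(1,Q)$-Poincar\'e inequality, $\F=N^{1,Q}(K,d,\mu)\cap C(K)$, and $\Gamma_0\langle f\rangle\asymp g_f^Q\mu$.
\end{Th}

From now on we assume that an optimal metric $d_0$ exists, with a $Q$-regular measure $\mu_0$. Constants $c,C$ may depend on $K$ and on the optimal metrics in use.

\section{An invariant energy}\label{energy}

We need an energy whose linearization is controlled from both sides. By Cheeger \cite{Ch}, each $f\in N^{1,Q}$ has a differential $Df$ in a measurable bundle of bounded dimension, and $D$ obeys the product and chain rules. The bundle carries a measurable inner product with $|Df|_0\asymp g_f$.

\begin{Lem}\label{inv}
There is a measurable field of norms $|\cdot|$, comparable to $|\cdot|_0$, such that $\G f=|Df|^Q\mu_0$ satisfies {\rm(F1)}. The derivative $A(\xi)$ of $|\xi|^Q/Q$ exists, and almost everywhere
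\begin{align}
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{Q-2}|\xi-\zeta|^2,\label{s1}\\
|(A(\xi)-A(\zeta))\cdot\omega|&\le C(|\xi|+|\zeta|)^{Q-2}|\xi-\zeta||\omega|.\label{s2}
\end{align}
\end{Lem}

\begin{proof}
For $m\ge0$ and $g\in\mathcal G$ put
\[
\Gamma_{m,g}\langle f\rangle=\sum_{w\in S^m}(\vp_w\circ g)_*\big(|D(f\circ\vp_w\circ g)|_0^Q\mu_0\big).
\]
By (F1) and (F2), this measure is comparable to $|Df|_0^Q\mu_0$, uniformly in $m$ and $g$. Its density, raised to the power $2/Q$, is almost everywhere a quadratic form in $f$, and this form is comparable to $|Df|_0^2$. Evaluate it on the coordinate functions of a Cheeger chart, and approximate $Df$ by rational combinations of their differentials. This shows that the form equals $\langle M_{m,g}Df,Df\rangle_0$, for measurable symmetric matrices with $C^{-1}\le M_{m,g}\le C$.

Let $\nu^N_x$ be the average of the Dirac masses at $M_{m,g}(x)$ over $m<N$ and $g\in\mathcal G$. Along a subsequence, $\nu^N$ converges as a Young measure to some $\nu$. Define
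\[
|\xi|^Q=\int\langle M\xi,\xi\rangle_0^{Q/2}\,\nu_x(dM).
\]
For every Borel set $B$, $\G f(B)$ is then the limit of the corresponding averages of $\Gamma_{m,g}\langle f\rangle(B)$. These averages are $\mathcal G$-invariant, and
\[
\sum_s(\vp_s)_*\Gamma_{m,g}\langle f\circ\vp_s\rangle=\Gamma_{m+1,g}\langle f\rangle .
\]
Hence (F1) holds. Inequalities \eqref{s1} and \eqref{s2} are the usual ones for each $M$, with uniform constants, and we integrate them against $\nu_x$.
\end{proof}

Put $\E(f;\phi)=\int A(Df)\cdot D\phi\,d\mu_0$. We call $f\in\F$ \emph{harmonic} in an open set $\Omega$ if $\E(f;\phi)=0$ for all $\phi\in\F$ with compact support in $\Omega$. A harmonic function is a quasiminimizer for every optimal metric, so (A3) and (A4) apply to it. The comparison principle follows from \eqref{s1}, by testing with $(f_1-f_2-\e)_+$.

Let $u_0$ minimize the energy subject to $u_0=0$ on $\{x_1=0\}$ and $u_0=1$ on $\{x_1=1\}$. It is continuous by (A3) and (A4), and $0\le u_0\le1$. By uniqueness, it is invariant under $x_i\mapsto1-x_i$ for $i\ge2$, and the map $x_1\mapsto1-x_1$ turns it into $1-u_0$.

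\section{A harmonic function with regular energy measure}\label{blow}

\begin{Prop}\label{canon}
There are an optimal metric $d$ and a function $h\in\F$, harmonic in $K^\circ$, such that $\mu=\G h$ is $Q$-regular for $d$.
\end{Prop}

\begin{proof}
Choose a Lebesgue point $x\in K^\circ$ of $d\G{u_0}/d\mu_0$ at which this density is positive. Choose words $w(m)\in S^m$ with $x\in K_{w(m)}$. Let $d_m$ and $\mu_m$ be the pull-backs of $d_0$ and $\mu_0$ by $\vp_{w(m)}$, normalized to have diameter one and mass one.

The metrics $d_m$ are uniformly quasisymmetric to the Euclidean metric. The measures $\mu_m$ are uniformly $Q$-regular for them, because near each of its points, and at each smaller scale, a cell contains a ball of $K$ of comparable radius. Along a subsequence, $d_m$ converges uniformly to an optimal metric $d$, and $\mu_m$ converges weakly to a $Q$-regular measure $\mu$. Set
\[
h_m=\frac{u_0\circ\vp_{w(m)}-u_0(x)}{\G{u_0}(K_{w(m)})^{1/Q}}.
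\]
By the choice of $x$, $\G{h_m}-\mu_m\to0$ in total variation. Apply (A3) to $u_0$ on a ball about $x$ that contains $K_{w(m)}$ and has comparable radius. It shows that the $h_m$ are uniformly bounded and equicontinuous. So a subsequence converges uniformly to some $h$, and $h\in\F$ because the energies are bounded.

Let $\zeta\ge0$ be a cutoff function supported in $K^\circ$. Testing the equations for $h_m$ and $h_k$ with $\zeta(h_m-h_k)$ gives
\[
\int\zeta\,(A(Dh_m)-A(Dh_k))\cdot D(h_m-h_k)\,d\mu_0\le C_\zeta\|h_m-h_k\|_\infty .
\]
By \eqref{s1}, together with H\"older's inequality if $Q<2$, we get $Dh_m\to Dh$ in $L^Q_{\rm loc}(K^\circ)$. Thus $h$ is harmonic in $K^\circ$, and $\G h=\mu$ there. Both measures vanish on $K\setminus K^\circ$.
\end{proof}

Fix such a pair $(d,h)$. Balls and diameters now refer to $d$, and integrals are taken against $\mu$. By (F2), every energy measure is absolutely continuous with respect to $\mu$. We may therefore multiply the norms by a measurable factor so that
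\[
\G f=|Df|^Q\mu,\qquad |Dh|=1,\qquad |Df|\asymp g_f ,
\]
where $g_f$ refers to $d$. This does not change \eqref{s1}, \eqref{s2} or the notion of harmonicity.

\begin{Lem}\label{h}
The function $h$ is Lipschitz. If $B(y,CR)\subset K^\circ$, then the following hold.\\
{\rm(1)} $\sup_{B(y,R)}h\ge h(y)+cR$.\\
{\rm(2)} $\mu(\{|h-t|<\e\}\cap B(y,R))\le C\e R^{Q-1}$ for all $t$ and all $\e>0$.\\
{\rm(3)} If $Q<2$, then $\osc_\gamma h\ge cR$ for every continuum $\gamma\ni y$ of diameter $R$.
\end{Lem}

\begin{proof}
The Lipschitz property is (A1).

(1) Caccioppoli's inequality gives $\osc_{B(y,r)}h\ge cr$ for $r\le R$. Apply Harnack's inequality to $\sup_{B(y,R)}h-h$ on a concentric ball of radius $cR$.

(2) Let $\tau$ be the truncation of $h-t$ at $\pm\e$, and let $\zeta$ be a $C/R$-Lipschitz cutoff function for $B(y,R)$. Testing with $\zeta\tau$ gives
\[
\int_{\{|h-t|<\e\}}\zeta=-\int\tau A(Dh)\cdot D\zeta\le C\e R^{Q-1}.
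\]

(3) Suppose $\osc_\gamma h\le\e\le R$. The $\e$-neighborhood of $\gamma$ has measure at least $cR\e^{Q-1}$, and $|h-h(y)|\le C\e$ on it. By (2), $(\e/R)^{Q-2}\le C$.
\end{proof}

\section{The maximum on a gate}\label{max}

Let $a$ be as in Definition~\ref{gate}. Put $o=(1/L,\dots,1/L)\in K$ and
\[
U=\{x\in K\mid |x-o|_\infty\le aL^{-2}\}.
\]
Near $U$, the set $K$ is a union of scaled and reflected copies of $K$ with a corner at $o$. By (G1), no point of $U$ lies on two faces of the cube that defines $U$.

Let $P$ be a maximum point of $h$ on $U$. By Lemma~\ref{h}(1), $P$ is not in the interior of $U$ relative to $K$. After applying a symmetry to the notation, we may assume that $P$ lies on the face $x_1=a':=o_1+aL^{-2}$.

Fix a large $k$. Let $\Lambda^\pm$ be the union of the cells of level $k$ contained in
\[
\{0\le\pm(x_1-a')\le L^{-k}\}\cap\{|x_i-o_i|\le aL^{-2}\text{ for all }i\ge2\}.
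\]
For large $k$, these cells miss the hyperplanes $|x_i-o_i|=aL^{-2}$, $i\ge2$. Hence
\[
\Omega^\pm=\Lambda^\pm\cap\{0<|x_1-a'|<L^{-k}\}
\]
is open in $K$, and its boundary lies in the two hyperplanes that bound its slab. We call the hyperplane other than $\{x_1=a'\}$ the \emph{top}.

By (G2), the reflection $\mathsf R$ in $\{x_1=a'\}$ maps $\Lambda^+$ into $\Lambda^-$. Therefore $P$ belongs to the mirror
\[
F=\Lambda^-\cap\{x_1=a'\},
\]
and $\Lambda^+\cup\Lambda^-$ is a neighborhood of $P$. Put $v=h(P)-h$, which is non-negative on $\Lambda^-$.

Define $u$ by placing a copy of $u_0$ or of $1-u_0$ on each cell of level $k$, alternating in the direction of $x_1$, so that $u=0$ on $\{x_1=a'\}$. By the symmetries of $u_0$ and (F1), $u\in\F$ and $u\circ\mathsf R=u$ on $\Lambda^+$. The function $u$ is harmonic in $\Omega^\pm$, since for a test function $\phi$ every term of
\[
\E(u;\phi)=\sum_{w\in S^k}\E(u\circ\vp_w;\phi\circ\vp_w)
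\]
vanishes.

\begin{Lem}\label{slope}
Let $\theta$ be the lower limit of $v(x)/u(x)$ as $x\to P$ in $\Lambda^-\cap\{u>0\}$. Then $0<\theta<\infty$. Moreover,
\begin{equation}\label{dist}
v(y)\ge c\,d(y,F)\qquad\text{for $y\in\Lambda^-$ near $P$.}
\end{equation}
\end{Lem}

\begin{proof}
The top of $\Lambda^-$ lies in the interior of $U$, so $v>0$ there by Lemma~\ref{h}(1). By comparison,
\[
v\ge cu\ \text{ on }\Lambda^-,\qquad -v\le Cu\ \text{ on }\Lambda^+.
\]
The first inequality gives $\theta>0$.

For small $r$, Lemma~\ref{h}(1) gives a point $y\in B(P,r)$ with $-v(y)\ge cr$. It must lie in $\Lambda^+$, so $u(\mathsf Ry)=u(y)\ge cr$. Since $|\mathsf Ry-P|=|y-P|$, quasisymmetry gives $d(P,\mathsf Ry)\le Cr$. Hence $v(\mathsf Ry)\le Cr$, and $\theta<\infty$.

Finally, by quasiconvexity, $B(y,c\,d(y,F))\subset\Omega^-$ for $y\in\Omega^-$ near $P$. We have $h\le h(P)$ on this ball, so Lemma~\ref{h}(1) gives \eqref{dist}.
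\end{proof}

The next proposition says that a multiple of $u$ almost touches $v$ from below along a curve.

\begin{Prop}\label{touch}
There are $c_0,\alpha>0$ with the following property. Let $0<\delta<1/10$, and put $\tu=(1-2\delta)\theta u$ and $z=v-\tu$. Then there is $R_\delta>0$ such that
\begin{equation}\label{zv}
\delta v\le z\le v\qquad\text{on }\Lambda^-\cap B(P,R_\delta).
\end{equation}
There are also points $x\in\Omega^-$, arbitrarily close to $P$, for which the following hold with $T=v(x)>0$.\\
{\rm(1)} $d(x,F)\asymp T$, $B(x,c_0T)\subset\Omega^-$, and $T/2\le v\le3T/2$ on $B(x,c_0T)$.\\
{\rm(2)} There is a curve $Z$ from $x$ to the complement of $B(x,c_0T)$ on which $z\le3\delta v$.\\
{\rm(3)} For each fixed $\lambda\ge1$, if $x$ is close enough to $P$, then
\[
\tu(y)\le C_\lambda T\,(d(y,F)/T)^\alpha\qquad\text{for }y\in\Lambda^-\cap B(x,\lambda T).
\]
The constants in {\rm(1)} and {\rm(3)} do not depend on $\delta$ or $x$.
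\end{Prop}

\begin{proof}
Choose $R_\delta$ so that $v\ge(1-\delta)\theta u$ on $\Lambda^-\cap B(P,R_\delta)$. This gives \eqref{zv}. We also take $R_\delta$ so small that this ball misses the top and \eqref{dist} holds on it.

Take $x$ near $P$ in the open set $V=\{y\in\Omega^-\mid v(y)<(1+\delta)\theta u(y)\}$. On $V$ we have $z\le3\delta v$. By \eqref{dist}, $d(x,F)\le CT$.

Every point of $F$ lies in cells of all levels $\ge k$ that have an edge in $F$. Thus (A4) applies to $\tu$, which vanishes on $F$. Since $0\le\tu\le v\le C\lambda T$ on $\Lambda^-\cap B(x,C\lambda T)$, we obtain (3). As $\tu(x)\ge T/2$, statement (3) gives $d(x,F)\ge cT$. Quasiconvexity and the Lipschitz bound on $v$ then give (1).

The component of $V$ containing $x$ is open and path connected. If its closure missed the top, then $v\ge(1+\delta)\theta u$ would hold on its boundary, and hence inside it by comparison. This is impossible. So the component leaves $B(x,c_0T)$, which proves (2).
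\end{proof}

In the next two sections we write $J=A(Dv)-A(D\tu)$. For every test function $\phi$ in $\Omega^-$,
\begin{equation}\label{J}
\int J\cdot D\phi=0.
\end{equation}

\section{The case $Q<2$}\label{low}

When $Q<2$, smallness of $z$ spreads from a continuum to a ball. Let $\delta$, $x$ and $T$ be as in Proposition~\ref{touch}.

\begin{Lem}\label{spread}
There is $C_1$ such that, for any $\eta,\kappa'\in(0,1)$, some $\kappa>0$ independent of $\delta$ and $x$ has the following property. Let $r=\eta T$ and $d(x,y)\le T/\eta$, and suppose that $B(y,C_1r)\subset\Omega^-\cap B(P,R_\delta)$. If $z\le\kappa T$ on a continuum in $B(y,r)$ of diameter at least $r/2$, then $z\le\kappa'T$ on $B(y,r)$.
\end{Lem}

\begin{proof}
Put $f=\log(z+\kappa T)$ and $b=(1+|D\tu|)^{Q-2}\le1$. Let $\zeta$ be a $C/r$-Lipschitz cutoff function that equals one on $B'=B(y,C_1r/4)$ and is supported in $B(y,C_1r/2)$. Test \eqref{J} with $\zeta^2/(z+\kappa T)$. By \eqref{s1} and \eqref{s2},
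\[
\int b|Df|^2\zeta^2\le C\int b|D\zeta|^2\le Cr^{Q-2}.
\]
On $B(y,C_1r)$ we have $0\le\tu\le v\le C_\eta r$. Caccioppoli's inequality therefore gives $\int_{B'}(1+|D\tu|)^Q\le C_\eta r^Q$. By H\"older's inequality,
\[
\int_{B'}|Df|^Q\le\Big(\int_{B'}b|Df|^2\Big)^{Q/2}\Big(\int_{B'}(1+|D\tu|)^Q\Big)^{1-Q/2}\le C_\eta .
\]
Suppose that $z>\kappa'T$ at some point of $B(y,r)$. By the H\"older estimate in (A3), $z\ge\kappa'T/2$ on a ball about that point of radius $\rho r$, where $\rho=\rho(\eta,\kappa')\le1$. If $C_1$ is large, (A2) on $B(y,2r)$ then yields
\[
\log(\kappa'/4\kappa)\le C(\eta,\kappa').
\]
This fails for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X$ be a smallest cell in $\Lambda^-$ that contains $x$ and has a face in $F$. Let $s$ be its side length, and measure heights from the hyperplane $\{x_1=a'\}$. The point $x$ lies in a child of $X$ that does not meet $F$. By quasisymmetry, $\diam X\asymp d(x,F)\asymp T$.

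Follow a chain of children of $X$, with consecutive children sharing a face, from this child to the first child $X'$ that meets $F$. Let $\ell$ be an edge of $X'$ lying in $F$. For $j\ge1$, let $\ell_j$ be its translate to height $L^{-j}s$. The segment $\ell_j$ lies in $K$, since it is a union of edges of the subcells along $\ell$.

Let $Y_j$ be the union of the following three sets: the children that precede $X'$ in the chain; the segment $\ell_j$; and the part of an edge of $X'$ that joins an endpoint of $\ell_j$ to height $s/L$. Then $Y_j$ is a continuum containing $x$. Quasisymmetry gives
\[
\diam\ell_j\asymp T,\qquad d(Y_j,F)\ge\eta_jT,\qquad \sup_{y\in\ell_j}d(y,F)\le\eta_j'T .
\]
Here the first comparison is uniform in $j$. The numbers $\eta_j,\eta'_j>0$ do not depend on $x$ or $\delta$, and $\eta_j'\to0$ as $j\to\infty$.

By Lemma~\ref{h}(3), there is a constant $c_1>0$ with $\osc_{\ell_j}v\ge c_1T$. By Proposition~\ref{touch}(3), we can fix $j$ so that $\tu\le c_1T/4$ on $\ell_j$.

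Now take $\eta$ small in terms of $\eta_j$ and $c_0$, and put $r=\eta T$. By the doubling property, every point of $Y_j$ is joined to $x$ by a chain of at most $N$ points of $Y_j$ with steps at most $r/4$. The number $N$ does not depend on $\delta$ or $x$. If $x$ is close enough to $P$, Lemma~\ref{spread} applies at each of these points.

On the initial part of $Z$ we have $z\le5\delta T$. Each ball $B(y,r)$ of the chain contains a continuum of diameter at least $r/2$ that lies in the next ball. So, if $\delta$ is small enough, $N$ applications of Lemma~\ref{spread} give $z\le c_1T/4$ on $Y_j$. Hence $0\le v=z+\tu\le c_1T/2$ on $\ell_j$, which contradicts $\osc_{\ell_j}v\ge c_1T$.
\end{proof}

\section{The case $Q>2$}\label{high}

For $Q>2$, the logarithmic estimate controls only $\int|Df|^2$, and the space need not support a $(1,2)$-Poincar\'e inequality. Instead we compare two energies. One is the energy that $z$ must spend along $Z$. The other is the energy that can be supplied through the near-maxima of $h$.

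\begin{proof}[Proof of Theorem~\ref{B}]
Fix a small $\e>0$, and apply Proposition~\ref{touch} with $\delta=\e/9$. Divide $d$, $v$ and $\tu$ by $T$, and divide $\mu$ by $T^Q$. In these units $v(x)=1$ and still $|Dv|=1$, and no constant changes. We write $o(1)$ for a quantity that tends to zero as $x\to P$ with $\e$ fixed. Constants $c,C$ do not depend on $\e$.

All integrals are over $\Omega^-$. Put
\[
w=(\e-z)_+,\qquad \Sigma=\{z<\e\},\qquad \se=J\cdot Dz .
\]
By \eqref{zv}, $v<9$ on the part of $\Sigma$ in $B(P,R_\delta/T)$. Also $w\ge\e/2$ on $Z\cap B(x,c_0)$. By \eqref{s1} and \eqref{s2},
\begin{equation}\label{e}
\se\asymp|Dz|^2+|Dz|^Q,\qquad |J\cdot\omega|\le C(|Dz|+|Dz|^{Q-1})|\omega| .
\end{equation}
Convexity gives $|Dv|^Q-|D\tu|^Q\le QA(Dv)\cdot Dz$. Moreover,
\[
J\cdot D\tu=|Dv|^Q-|D\tu|^Q-A(Dv)\cdot Dz .
\]
Combining these two relations, we get
\begin{equation}\label{conv}
J\cdot Dv\le(Q-1)A(Dv)\cdot Dz+\se .
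\end{equation}

Let $\kappa\in(0,1)$ be a small constant, to be fixed below. Put $\eta=e^{-\kappa d(x,\cdot)}\zeta$, where $\zeta$ is a $1$-Lipschitz cutoff function equal to one on $B(x,R_\delta/4T)$ and supported in $B(x,R_\delta/2T)$. Then
\[
|D\eta|\le C\kappa\eta+Ce^{-\kappa R_\delta/4T}.
\]
Since $\int(1+|Dz|)^Q\le CT^{-Q}$, the exponential term contributes only $o(1)$ to each estimate below.

Let $\psi$ be the $C^1$ function that vanishes on $(-\infty,2\e]$ and has $\psi''=\e^{-1}\mathbf 1_{(2\e,3\e)}$. We write $\psi,\psi',\psi''$ for the compositions with $v$. Define
\[
I=\int_\Sigma\se\,\psi\eta^2,\qquad W=\int w^2\psi'\eta^2,\qquad \mathsf m=\int_{\{v<8\e\}}\eta^2 .
\]
Each test function below is supported where $z\le\e$ and $v\ge3\e/2$. There $\tu\ge\e/2$, so the support is compact in $\Omega^-$.

\medskip\noindent{\bf Claim 1.} $\displaystyle\int_{\Sigma\cap\{2\e<v<7\e\}}\se\,\eta^2\le C\mathsf m+o(1)$.

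Let $\chi$ be a cutoff function equal to one on $[2\e,7\e]$ and supported in $[3\e/2,8\e]$, with $|\chi'|\le2/\e$. Test \eqref{J} with $w\chi(v)^Q\eta^2$. Since $w|\chi'|\le2$, \eqref{e} gives
\[
\int_\Sigma\se\,\chi^Q\eta^2\le C\int_\Sigma(|Dz|+|Dz|^{Q-1})\chi^{Q-1}\eta^2+o(1).
\]
Young's inequality proves the claim, because $2Q-2\ge Q$.

\medskip\noindent{\bf Claim 2.} If $\kappa$ is small, then $W\le CI+o(1)$.

Test the equation for $v$ with $w^2\psi\eta^2$. As $A(Dv)\cdot Dv=1$,
\[
W\le2\int_\Sigma\psi w|Dz|\eta^2+C\kappa\int\psi w^2\eta^2+o(1).
\]
By convexity of $\psi$, we have $\psi\le v\psi'\le9\psi'$ on $\Sigma$. Using $2w|Dz|\le w^2/36+36|Dz|^2$, we get $W\le(\frac14+C\kappa)W+CI+o(1)$, and the claim follows.

\medskip\noindent{\bf Claim 3.} If $\kappa$ is small, then $I+W\le C\e\,\mathsf m+o(1)$.

Test \eqref{J} with $w\psi\eta^2$ and use \eqref{conv}:
\begin{equation}\label{main}
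I\le\int w\psi'\se\,\eta^2+(Q-1)\int w\psi'\eta^2A(Dv)\cdot Dz+2\int w\psi\eta\,J\cdot D\eta .
\end{equation}
We estimate the three integrals in turn.

Where $v\ge7\e$, we have $w\psi'\le\e\le\psi/4$. So by Claim 1, the first integral is at most $I/4+C\e\,\mathsf m+o(1)$.

For the second, note that $w\,Dz=-\frac12D(w^2)$, and test the equation for $v$ with $w^2\psi'\eta^2$. This shows that the integral equals
\[
\frac12\int w^2\psi''\eta^2+\int w^2\psi'\eta\,A(Dv)\cdot D\eta\le\e\,\mathsf m+C\kappa W+o(1).
\]

For the third, $w\le1$ implies $w(|Dz|+|Dz|^{Q-1})\le C(w^2+\se)$. So this integral is at most $C\kappa(W+I)+o(1)$.

Insert these bounds and Claim 2 into \eqref{main}, and fix $\kappa$ small enough to absorb the terms containing $I$. This proves Claim 3.

\medskip\noindent{\bf Claim 4.} $\mathsf m\le C\e^{Q-D}$.

By \eqref{dist} and the Lipschitz bound, a point with $v<8\e$ in the support of $\eta$ lies within $C\e$ of a point of $F$ where $v<C\e$. We have $d(x,F)\le C$, and $\max_Fh=h(P)$. So the covering hypothesis gives
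\[
\mu(\Omega^-\cap\{v<8\e\}\cap B(x,R))\le C\e^{Q-D}R^D\qquad\text{for }1\le R\le R_\delta/2T.
\]
Summing against the weight $e^{-2\kappa R}$ proves the claim.

\medskip
On $B(x,c_0)$ we have $\psi'=1$, $\psi\ge1/4$ and $\eta\ge c$. Claims 3 and 4 therefore give
\begin{equation}\label{up}
\int_{B(x,c_0)}(|Dw|^Q+w^2)\le C\e^{Q-D+1}+o(1).
\end{equation}

Let $r=\e^{(Q-2)/Q}$, so that $\e^2r^Q=\e^Q$. The curve $Z$ carries at least $c/r$ points $y_i$ such that the balls $B(y_i,Cr)$ are disjoint and contained in $B(x,c_0)$. Each ball $B(y_i,r)$ contains a piece of $Z$ of diameter at least $r/2$, and $w\ge\e/2$ on that piece. There are two cases.
\begin{itemize}
\item If $w\le\e/4$ on half of $B(y_i,r)$, then (A2) gives $\int_{B(y_i,Cr)}|Dw|^Q\ge c\e^Q$.
\item Otherwise, $\int_{B(y_i,r)}w^2\ge c\e^2r^Q=c\e^Q$.
\end{itemize}
So the left side of \eqref{up} is at least $c\e^Q/r$. Letting $x\to P$, we obtain
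\[
c\,\e^{Q-(Q-2)/Q}\le C\e^{Q-D+1}.
\]
Letting $\e\to0$ gives $D\ge1+(Q-2)/Q=2-2/Q$.
\end{proof}

\section{Examples}

\begin{Ex}[Menger sponges]
Let $S$ consist of the digits with at most one coordinate in $\{1,\dots,L-2\}$. Take $m=2$ and $a=1/L+1/L^2$. A point with $x_1=x_2=a$ would have two first digits equal to $1$, so (G1) holds. The reflection in (G2) changes the second digit of $x_1$ from $1$ to $0$, so (G2) holds.

Here $\#S=2^n+n2^{n-1}(L-2)$, and $Q\le\log\#S/\log L$. For every $n$, Theorem~\ref{A} therefore applies as soon as $L$ is large.

The standard sponge has $n=L=3$. It contains the product of an interval and two middle-thirds Cantor sets. Hence $Q\ge1+\log4/\log3$ by \cite{MT}, and Theorem~\ref{B} applies with $2-2/Q>1.11$.
\end{Ex}

\begin{Ex}[Even bases]
Suppose that $L$ is even and that $K$ misses $\{x_1=x_2=a_0\}$ for some $a_0\in(0,1)$. By compactness, (G1) holds for all $a$ near $a_0$. Choose $a$ to be the midpoint of a short $L$-adic interval near $a_0$. Then (G2) follows from the $\mathcal G$-invariance of the cells. So every such carpet has a gate, whatever the rest of its pattern is.
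\end{Ex}

\section{Open problems}

\noindent{\bf 1.} \emph{The standard Menger sponge.} By Lemma~\ref{h}(2), the covering hypothesis of Theorem~\ref{B} always holds with $D=Q-1$. To answer Kleiner's question, it would be enough to verify it for one pair $(d,h)$ with some $D<2-2/Q$. We do not know how to rule out a large Cantor set of maxima.

\medskip\noindent{\bf 2.} \emph{Carpets without a gate.} For the cube with only its central subcube removed, the maximum of $h$ over a box may lie on an edge of the box. Lemma~\ref{slope} is then unavailable. Can a maximum on a mirror be found in another way?

\appendix
\section{Facts on Loewner spaces}

Let $(X,d,\mu)$ be compact and $Q$-regular, and suppose that it supports a $(1,Q)$-Poincar\'e inequality. Constants depend on these data, on the quasiminimizing constant, and on $\lambda$ where it appears.

\medskip\noindent(A1) $X$ is quasiconvex, and a continuous function with $g_f\le1$ is $C$-Lipschitz \cite{Ch,HK}.

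\medskip\noindent(A2) Let $f\in N^{1,Q}$ be continuous. Suppose that $f\ge1$ on a continuum in $B(y,r)$ of diameter at least $\lambda r$, and that $f\le0$ on a subset of $B(y,r)$ of measure at least $\lambda r^Q$. Then $\int_{B(y,Cr)}g_f^Q\,d\mu\ge c(\lambda)$, where $C$ does not depend on $\lambda$. See \cite[Theorem 5.9]{HK}.

\medskip\noindent(A3) Let $f$ be a $Q$-quasiminimizer in $B(y,Cr)$. Then $f$ satisfies Harnack's inequality on $B(y,r)$ if it is non-negative. It also satisfies the scale-invariant H\"older estimate there, and
\[
\osc_{B(y,r)}f\le C\Big(\int_{B(y,Cr)}g_f^Q\,d\mu\Big)^{1/Q},\qquad
\int_{B(y,r)}g_f^Q\,d\mu\le C\big(\osc_{B(y,2r)}f\big)^Q .
\]
The second inequality is Caccioppoli's. See \cite{KS}.

\medskip\noindent(A4) Let $\Omega$ be open and let $y\in\partial\Omega$. Suppose that $B(y',r)\setminus\Omega$ contains a continuum of diameter at least $\lambda r$ whenever $y'\in\partial\Omega\cap B(y,R)$ and $r<R$. Let $f$ be a bounded quasiminimizer in $\Omega$ with boundary value zero on $\partial\Omega\cap B(y,R)$. Then
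\[
|f(y')|\le C\Big(\frac{d(y,y')}{R}\Big)^\alpha\sup_{\Omega\cap B(y,R)}|f|\qquad\text{for }y'\in\Omega\cap B(y,R).
\]
This is the boundary estimate of \cite{Bj}. Its capacity density condition holds by (A2).

\begin{thebibliography}{99}
\bibitem{AE} R. Anttila and S. Eriksson-Bique, \emph{Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension}, arXiv:2604.19600.
\bibitem{Bj} J. Bj\"orn, \emph{Boundary continuity for quasiminimizers on metric spaces}, Illinois J. Math. {\bf46} (2002), 383--403.
\bibitem{BK} M. Bonk and B. Kleiner, \emph{Conformal dimension and Gromov hyperbolic groups with 2-sphere boundary}, Geom. Topol. {\bf9} (2005), 219--246.
\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. {\bf9} (1999), 428--517.
\bibitem{CJQ} H. Chen, H. Jiao and H. Qiu, \emph{Non-attainment of the Ahlfors regular conformal dimension of the Sierpi\'nski carpet}, arXiv:2612.23835.
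\bibitem{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. {\bf181} (1998), 1--61.
\bibitem{KM} N. Kajino and M. Murugan, \emph{On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions}, Invent. Math. {\bf231} (2023), 263--405.
\bibitem{Ki} J. Kigami, \emph{Conductive homogeneity of compact metric spaces and construction of $p$-energy}, arXiv:2109.08335.
\bibitem{KS} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. {\bf105} (2001), 401--423.
\bibitem{Kl} B. Kleiner, \emph{The asymptotic geometry of negatively curved spaces: uniformization, geometrization and rigidity}, Proc. ICM 2006, Vol. II, 743--768.
\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal Dimension: Theory and Application}, Amer. Math. Soc., 2010.
\bibitem{Mu} M. Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067.
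\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, Comm. Pure Appl. Math. {\bf78} (2025).
\bibitem{Tu} P. Tukia, \emph{On quasiconformal groups}, J. Analyse Math. {\bf46} (1986), 318--346.
\bibitem{WWZ} Q. Wang, Y. Wen and Y. Zhou, \emph{The standard Sierpi\'nski carpet does not attain its Ahlfors regular conformal dimension}, arXiv:2612.40563.
\end{thebibliography}
\end{document}
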